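\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm1}{Theorem 5.2}
\newtheorem*{thm2}{Theorem 5.3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpol}{\mathfrak{c}^{\mathrm{pol}}}
\newcommand{\ccone}{\mathfrak{c}^{\mathrm{cone}}}

\begin{document}

\title{Unimodular covers from small dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Gubeladze asked whether $cP$ is a union of unimodular simplices for every lattice $d$-polytope $P$ and every integer $c\ge d-1$. No smaller bound is possible, and Oertel and Wengiel recently showed that $c\ge 2d$ suffices. In this paper, we settle the asymptotic form of the question by proving that $c\ge d+O(d^{63/64})$ suffices. The same bound follows for the size of the generators in unimodular covers of rational cones. The key idea is to lift a lattice basis one coordinate at a time while maintaining families of basis vectors that can later be subtracted from any vector that grows too long.
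\end{abstract}

\maketitle

\section{Introduction}

Every lattice polygon is a union of unimodular triangles, but from dimension three on, a lattice polytope need not contain any unimodular simplex of full dimension. Dilation repairs this. Bruns, Gubeladze, and Trung proved that, for a lattice $d$-polytope $P$, the dilation $cP$ is normal when $c\ge d-1$ and is a union of unimodular simplices when $c$ is large in terms of $P$ \cite{BGT}. The second property, having a \emph{unimodular cover}, is strictly stronger than normality \cite{BG1}, so one would like to know how much more dilation it requires.

Let $\cpol_d$ be the least positive integer such that $cP$ has a unimodular cover for all lattice $d$-polytopes $P$ and all integers $c\ge\cpol_d$. Bruns and Gubeladze showed that $\cpol_d$ is finite and at least $d-1$, and they asked whether $\cpol_d=d-1$ for all $d\ge2$ \cite[Remark 1.4(e)]{BG2}. This holds for $d=3$ by a theorem of Kantor and Sarkaria \cite{KS}. The upper bound in \cite{BG2} is exponential in $d^{3/2}$, and von Thaden reduced it to a polynomial \cite{vT}. Oertel and Wengiel recently proved that $\cpol_d\le 2d$, along with the bound $2d-1$ for the corresponding constant $\ccone_d$ for cones \cite{OW}.

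In this paper, we remove the remaining factor of two.

\begin{thm1}
There is an absolute constant $C_0$ such that $cP$ has a unimodular cover for every lattice $d$-polytope $P$ and every integer $c\ge d+C_0d^{63/64}$.
\end{thm1}

Thus, to first order, unimodular covers require no more dilation than normality does, and both covering constants are determined asymptotically.

\begin{thm2}
For every $d$, we have $d-1\le\ccone_d\le\cpol_d\le d+O(d^{63/64})$. In particular, $\ccone_d/d$ and $\cpol_d/d$ tend to $1$.
\end{thm2}

We do not decide whether the exact value is $d-1$, and we have not tried to optimize the exponent. Lifting bases along the projection in an edge direction goes back at least to \cite[Lemma 5.1]{BG2}. We follow \cite{OW} in lifting the coordinates of a point in increasing order and in our treatment of the coordinates that are at least $1$. The factor of two in \cite{OW} comes from adding pairs of basis vectors, and our contribution is a way to shorten such sums without leaving the positive orthant.

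Section 2 collects what we need on covers, lifts, and Farey fractions. Sections 3 and 4 give two procedures for lifting a basis, and Section 5 combines them to prove the main theorems.

\section{Preliminaries}

Inequalities between vectors are coordinatewise. The \emph{height} $|b|$ of a vector $b\ge 0$ is the sum of its coordinates, and $\Delta_d=\{x\in\R^d : x\ge0,\ |x|\le1\}$.

\subsection{Unimodular covers}

A simplex with vertices in a lattice $\Lambda$ is \emph{unimodular} if its edge vectors at one vertex form a basis of $\Lambda$. Equivalently, the vectors $(b,1)$, with $b$ a vertex, form a basis of $\Lambda\times\Z$. For a pointed rational $d$-cone $C\subseteq\R^d$, let $\Delta_C$ be the convex hull of $0$ and the primitive generators of its extreme rays. Then $\ccone_d$ is the least positive integer $c$ such that every such $C$ is a union of cones generated by bases of $\Z^d$ lying in $c\Delta_C$. The following is \cite[Remark 1.4(f) and Proposition 3.1]{BG2}; the first inequality rests on an example of Ewald and Wessels \cite{EW}.

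\begin{theorem}[Bruns--Gubeladze]\label{thm:lower}
For every $d$, we have $d-1\le\ccone_d\le\cpol_d$.
\end{theorem}

\subsection{Lifts}

Let $\Lambda\subseteq\R^n$ be a lattice containing $\Z^n$, and let $\Lambda_k$ be its projection to the first $k$ coordinates. The kernel of $\Lambda_k\to\Lambda_{k-1}$ is generated by $f=e_k/m$ for a positive integer $m$; we suppress the dependence of $f$ and $m$ on $k$. A \emph{lift} of $b\in\Lambda_{k-1}$ is a preimage in $\Lambda_k$. The \emph{lowest lift} is the one with last coordinate in $[0,1/m)$, and to \emph{raise} a lift is to add $f$ to it. Any lifts of a basis of $\Lambda_{k-1}$, together with $f$, form a basis of $\Lambda_k$.

The next lemma is the lifting step in the proof of \cite[Lemma 4.1]{OW}; compare the chimney polytopes in \cite{HPPS}.

\begin{lemma}\label{lem:slide}
Let $b$ range over a basis of $\Lambda_{k-1}$, or over the vertices of a unimodular simplex, and let $w'=\sum\lambda_bb$ with $\lambda_b\ge0$. Suppose that $b^-\le b^+$ are lifts of $b$ with
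$$\sum\lambda_bb^-_k\le w_k<\sum\lambda_bb^+_k.$$
Then $(w',w_k)$ is a nonnegative combination of lifts lying between the $b^-$ and the $b^+$ that form a basis of $\Lambda_k$, or a unimodular simplex, respectively. The coefficients of the lifts of each $b$ sum to $\lambda_b$.
\end{lemma}

\begin{proof}
Pass from the $b^-$ to the $b^+$ by raising one lift at a time. When raising some lift $\tilde b$ would first push the weighted sum of the last coordinates above $w_k$, keep both $\tilde b$ and $\tilde b+f$ and divide $\lambda_b$ between them.
\end{proof}

\subsection{Farey fractions}

Let $u$ belong to a basis of $\Lambda_{k-1}$, let $\tilde u$ be a lift, and put $\Gamma=\Z\tilde u+\Z f$. Consider a vector $y=(\lambda u,\rho)=\lambda(\tilde u+\xi f)$ with $\lambda>0$. Every primitive $g=q\tilde u+pf\in\Gamma$ with $q\ge1$ has a \emph{companion} $\varphi=q'\tilde u+p'f\in\Gamma$, determined by $qp'-q'p=1$ and $0\le q'<q$. The pair $g,\varphi$ is a basis of $\Gamma$, and
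\begin{equation}\label{eq:comp}
\varphi=\frac{q'}{q}\,g+\frac1q\,f,\qquad
y=\frac{\lambda-\tau q'}{q}\,g+\tau\varphi,\qquad
\text{where }\ \tau=\tau(g)=\lambda(q\xi-p).
\end{equation}

\begin{lemma}\label{lem:farey}
If $0<\eta\le\lambda$, then $\Gamma$ has a basis $v_i=q_i\tilde u+p_if$, $i=1,2$, whose cone contains $y$, such that $1\le q_1\le q_2\le2\lambda/\eta$, $|q_i\xi-p_i|\le1$, and $|\tau(v_1)|<\eta$.
\end{lemma}

\begin{proof}
Among the reduced fractions with denominator at most $N=\lfloor2\lambda/\eta\rfloor$, take two consecutive ones $p_i/q_i$ that enclose $\xi$, numbered so that $q_1\le q_2$. Then $p_1q_2-p_2q_1=\pm1$ and $q_1+q_2>N$ \cite[Chapter III]{HW}. Hence $|\xi-p_i/q_i|\le1/(q_1q_2)$ and $q_2>\lambda/\eta$. Writing $y=\nu_1v_1+\nu_2v_2$ with $\nu_i\ge0$, we get $|\tau(v_1)|=\nu_2\le\lambda/q_2<\eta$.
\end{proof}

\section{Lifting balanced frames}

In this section and the next, we fix a lattice $\Lambda\supseteq\Z^n$, a point $w$ with
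$$0<w_1\le w_2\le\dots\le w_n\le1,$$
and an integer $K$ larger than a suitable absolute constant. All implied constants are absolute. A vector $b\in\Lambda_k$ is \emph{short} if $b\ge0$ and
$$|b|\le B_k:=(1+21/K)\,k+K^{63}.$$
The lowest lift of a short vector is short.

The \emph{weights} of a basis of $\Lambda_k$ are the coefficients $\lambda_b$ in $(w_1,\dots,w_k)=\sum\lambda_bb$. Replacing $b$ by $b\pm b'$, where $b'$ is another basis vector, changes the weight of $b'$ by $\mp\lambda_b$ and leaves the other weights alone.

\begin{definition}
A \emph{frame} at level $k$ is a basis of $\Lambda_k$ consisting of short vectors with nonnegative weights. Let $T$ be its total weight. The frame is \emph{light} if $k<n$ and $T\le K^{-4}w_{k+1}$. It is \emph{balanced} if $k\ge1$, $T\le w_k$, and it contains a vector $r$, the \emph{reserve}, such that
\begin{enumerate}
\item[(i)] $K^{-9}T\le\lambda_r\le2w_k/K$,
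\item[(ii)] $|r|\le B_k-K^{14}+KT/\lambda_r$,
\item[(iii)] $\sum_{b\ne r}\lambda_b(B_k-1-|b|)\ge-w_k/K$.
\end{enumerate}
\end{definition}

Conditions (i) and (ii) imply $|r|\le B_k-K^{14}+K^{10}$.

\begin{proposition}\label{prop:balanced}
If there is a balanced frame at level $k-1<n$ that is not light, then there is a balanced frame at level $k$.
\end{proposition}

\begin{proof}
Suppose first that $T\ge(1-3/K)w_k$, so that $T'=T-\lambda_r\ge(1-5/K)w_k$. Let $b^-$ be the lowest lift of $b$ and let $r^+=r^-$. For $b\ne r$, let $b^+$ be the highest short lift. Then $\sum\lambda_bb^-_k\le T\le w_k$, while (iii) gives
$$\sum\lambda_bb^+_k>\sum_{b\ne r}\lambda_b(B_k-1-|b|)\ge(1+21/K)T'-w_k/K\ge w_k.$$
Lemma \ref{lem:slide} yields a frame with the same $T$ and $\lambda_r$, so (i) and (ii) persist. The sum in (iii) increases by at least $(1+21/K)T'-w_k\ge0$.

Now suppose that $T<(1-3/K)w_k$. Take the lowest lifts together with $f$, whose weight then exceeds $3w_k/K$. Raise $r$ until the weight $\nu$ of $f$ satisfies $w_k/K\le\nu<w_k/K+\lambda_r$. The new total weight $T+\nu$ is at most $w_k$, the last coordinate of $r$ is at most $w_k/\lambda_r$, and no term in (iii) has decreased.

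If $\lambda_r>w_k/K$, keep $r$ as the reserve. Then (i) holds, (ii) holds because $w_k/\lambda_r\le K\nu/\lambda_r$, and $f$ contributes a nonnegative term to (iii). Otherwise, make $f$ the reserve, so that (i) and (ii) are clear. Since the given frame is not light, $\lambda_r>K^{-13}w_k$. The lift of $r$ therefore has height at most $B_{k-1}-K^{14}+K^{10}+K^{13}\le B_k-1$, and its term in (iii) is nonnegative.
\end{proof}

\section{Lifting light frames}

This section is devoted to the following counterpart of Proposition \ref{prop:balanced}.

\begin{proposition}\label{prop:light}
Suppose there is a light frame at level $k_0-1$. Then there is a light or balanced frame at some level $k\ge k_0$, or $w$ lies in a unimodular simplex with short vertices.
\end{proposition}

In the proof, a single basis vector, the needle, accounts for almost all of $w$ from coordinate $k_0$ on. Lifting it produces vectors that are nearly parallel to it but may be too long. To shorten them, we keep families of basis vectors whose sums lie just below prescribed multiples of the needle.

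\subsection{The construction}

We proceed in steps $k=k_0,k_0+1,\dots$ until we reach one of four exits. After step $k$, we have a basis of $\Lambda_k$ consisting of
\begin{itemize}
\item the \emph{old} vectors, which are iterated lowest lifts of the given frame and keep their weights;
\item the \emph{needle} $u=\sigma a$, where $\sigma>0$ and $a=(a_1,\dots,a_k)\in\R^k$;
\item at most one \emph{held} vector;
\item the \emph{members} of the families defined below; and
\item the remaining vectors, which are called \emph{loose}.
\end{itemize}
We shall see that all these vectors are nonnegative and that only the held vector can have negative weight. Coordinates of $a$ never change once they are chosen. We write $\lambda$ for the weight of the needle and call $\mu=\sigma\lambda$ the \emph{mass}, so that $\lambda u=\mu a$.

In step $k_0$, we take the lowest lifts of the frame and let $u=f$. We choose $a=\lambda u$, so that $\mu=1$ and $a_i=0$ for $i<k_0$, and we set $\ell_{k_0}=w_{k_0}$. For $k>k_0$, we set
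$$\ell_k=w_k/\mu^*,$$
where $\mu^*$ is the mass after the last step before $k$ that ended without a held vector. The number $\ell_k$ will be a good approximation of $a_k$.

\medskip
\noindent\textbf{Families.}
There is one family for each tuple $(H,t,j,\kappa)$ with
$$H\in\{K^2,K^9\},\qquad t\in(1+\gamma)^{\Z},\qquad j\in\{0,\dots,H\},\qquad\kappa\in\Z/(KH)\Z,$$
where $\gamma=1/(KH)$. It is \emph{small} if $H=K^2$ and \emph{large} if $H=K^9$. Families are disjoint and initially empty. A family is \emph{alive} at step $k$ if $t\ell_k\le H$, and its \emph{demand} is then
$$s_k=\min\{j,\lfloor(1-10/K)\,t\ell_k\rfloor\}.$$
A living family \emph{waits} at step $k$ if it begins that step with fewer than $s_k$ members. It \emph{rests} at step $k$ if it waits, if $k=k_0$, or if $k\equiv\kappa$ or $\kappa+1\pmod{KH}$.

To \emph{lift a family with estimate $\alpha_k$}, we give each member its lowest lift. If the family does not rest, we then raise its members one at a time for as long as possible, subject to two constraints:
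\begin{equation}\label{eq:rule}
\sum_b b_k\le(1-2\gamma)\,t\alpha_k,\qquad |b|\le\beta_k:=(1+14/K)\,k+1\ \text{ for each member }b.
\end{equation}
We write $S$ for the total weight of the loose vectors and the members of small families.

\medskip
\noindent\textbf{Reduction.}
For $\theta>0$, a vector $v\in\Lambda_k$ is \emph{near} $\theta a$ if every index $i$ with $v_i\ne\theta a_i$ satisfies
$$i\in\{k-1,k\},\qquad |v_i-\theta a_i|\le2,\qquad\theta\ell_i\ge K/3.$$
Suppose that such a $v$ is a basis vector but not a member, and that $\theta\ell_k\le H$. To \emph{reduce} $v$, by a small or a large family according to $H$, is to subtract from it all members of the family $(H,t,H,k-1)$ with $t\le\theta<(1+\gamma)t$. This family is alive, and each of its members gains the weight of $v$.

\medskip
\noindent\textbf{Step $k>k_0$.}
Put $\eta=K^{-8}w_k$. If $\lambda<\eta$, we take \emph{Exit I} without beginning the step. Otherwise we go through four stages.

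\smallskip
\emph{Stage 1: Lifting.} Members of families that are no longer alive become loose. The old, loose, and held vectors get their lowest lifts, and the small families are lifted with estimate $\alpha_k=\ell_k$. Let $\rho_0$ be $w_k$ minus the weighted sum of the last coordinates of all these vectors.

\smallskip
\emph{Stage 2: The new needle.} Here we lift the large families. Let $\rho$ be what remains of $\rho_0$ after their weighted last coordinates are subtracted. We complete the basis with a basis of $\Gamma$, whose weights are the coefficients of $y=(\lambda u,\rho)$, so that all other vectors keep their weights. Write a primitive $g=q\tilde u+pf$, $q\ge1$, as $g=q\sigma\cdot(a,a(g))$. Then
$$\tau(g)=qm\,(\rho-\mu\,a(g)),\qquad\text{and we put}\qquad\tau_0(g)=qm\,(\rho_0-\mu\,a(g)).$$
\begin{enumerate}
\item[(A)] If some such $g$ satisfies $qm\le K^3$, $q\sigma\ell_k\le K$, and $|\tau_0(g)|\le2\eta$, choose one and lift the large families with estimate $\alpha_k=a(g)$.
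\item[(B)] Otherwise, lift them with estimate $\alpha_k=\rho_0/\mu$ and apply Lemma \ref{lem:farey}. If $q_1\sigma\ell_k>K$, set $a_k=\rho/\mu$ and take \emph{Exit II}. If not, choose $g=v_1$.
\end{enumerate}
Now set $a_k=a(g)$, make $g$ the needle, replace $\sigma$ by $q\sigma$, and complete the basis with the companion $\varphi$. By \eqref{eq:comp}, $\varphi$ has weight $\tau=\tau(g)$,
$$\varphi=\theta_\varphi a+f/q\quad\text{with}\quad0\le\theta_\varphi<\sigma,$$
and the mass changes by $-\tau\theta_\varphi$. The step is \emph{clean} if $\theta_\varphi\ell_k\le K^{-20}$. It is \emph{quiet} if it is clean and $|\tau|\le K^{-50}w_k$.

\smallskip
\emph{Stage 3: A test.} If the step is clean, no vector is held, and $S\ge4\eta$, take \emph{Exit III}.

\smallskip
\emph{Stage 4: The companion.} Suppose first that no vector is held. If the step is quiet, $k<n$, and $w_{k+1}\le2w_k$, then $\varphi$ becomes the held vector. Otherwise we convert $\varphi$, as described below.

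Suppose next that $x$, the lifted companion from step $k-1$, is held. Unless the step is quiet and some family waits at both steps $k-1$ and $k$, we convert both $x$ and $\varphi$. In the remaining case, we first make sure that one of them has nonnegative weight: if both weights are negative, we replace a vector of least weight among the two by $x+\varphi$. Then one of $x,\varphi$ is still in the basis and has weight in $[0,K^{-50}w_k]$. This vector \emph{joins} one family that waits at both steps, and the other of the two basis vectors is converted. In either case, no vector is held afterwards.

To \emph{convert} $z\in\{x,\varphi,x+\varphi\}$ of weight $\zeta$, let $N$ be the least integer with $N\sigma\ell_k\ge3K$. Replace $z$ by $v=Nu+z$ if $\zeta\ge0$, and by $v=Nu-z$ otherwise. Then $v$ has weight $|\zeta|$, and the needle loses weight $N|\zeta|$. We have $N\sigma\ell_k<4K$, and $\ell_k\le2\ell_{k-1}$ if $x$ is involved, so $v$ is near a multiple $\theta a$ with $K\le\theta\ell_k\le6K$. Reduce $v$ by a small family and declare the result loose.

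\smallskip
If step $n$ is completed, including when $n=k_0$, we take \emph{Exit IV}.

\subsection{Estimates}

The next three lemmas are proved together by induction on $k$. The proof of Lemma \ref{lem:est} at step $k$ uses the other two only at earlier steps.

\begin{lemma}\label{lem:est}
The following hold during step $k$, up to the moment of any exit.
\begin{enumerate}
\item For $k_0\le i\le k$, we have $\ell_k/\ell_i\ge w_k/w_i\ge1$.
\item The members of large families have total weight at most $K^{-11}w_k$, and $0\le\rho_0-\rho\le K^{-11}w_k$.
\item We have $|\tau|\le3\eta$ and $|a_k-\ell_k|\le4K^{-4}\ell_k$. For both kinds of families, $|\alpha_k-a_k|\le\gamma a_k$.
\item We have $\mu\ell_k=(1+O(K^{-7}))w_k$. Once the new needle is chosen, $\sigma\ell_k\le K$ and $\lambda\ge w_k/(2K)$.
\item We have $S\le K^{-6}w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=k_0$, the statements that apply follow from lightness, so let $k>k_0$.

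For (1), look at coordinate $k_0$ of the expansion of $w$. Old vectors, loose vectors, and members never change this coordinate or lose weight, and new ones are nonnegative with nonnegative weight. Since $a_{k_0}>0$, the mass is nonincreasing along the steps that end without a held vector.

Holding a vector changes the mass by a factor $1+O(K^{-70})$, so $\mu\ell_k=(1+O(K^{-70}))w_k$ when step $k$ begins. Members of small families get last coordinates at most $K^2$, and the other vectors in Stage 1 get last coordinates less than $1$. Lightness, together with (2) and (5) for step $k-1$, gives
\begin{equation}\label{eq:rho}
|\rho_0-w_k|\le3K^{-4}w_k.
\end{equation}
In particular, $\alpha_k\le2\ell_k$ in both (A) and (B).

For (2), a nonempty living large family has $1\le t\ell_k\le K^9$. There are $O(K^{10}\log K)$ such values of $t$, and hence $O(K^{29}\log K)$ such families. Each has at most $K^9$ members, whose last coordinates sum to at most $2K^9$. Their weights have not changed since they joined, so each weight is at most $K^{-50}w_k$. Both quantities in (2) are thus $O(K^{-12}\log K)w_k$.

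For (3), part (2) shows that $|\tau(g)-\tau_0(g)|\le\eta$ whenever $qm\le K^3$. In case (A), this gives $|\tau|\le3\eta$, and $\alpha_k=a_k$ for the large families. In case (B), if $g=v_1$ is chosen, then $|\tau|<\eta$, and $qm>K^3$ because (A) did not apply. Hence $|\rho-\mu a_k|\le K^{-11}w_k$, where $\mu$ is the mass at the start of the step, and this also holds at Exit II. So for the large families, $|\alpha_k-a_k|\le2K^{-11}w_k/\mu$ in every case. Moreover, $|\rho_0-\mu a_k|\le2\eta$ in every case, so \eqref{eq:rho} gives $|a_k-\ell_k|\le4K^{-4}\ell_k$. As $\gamma=K^{-3}$ for small families and $\gamma=K^{-10}$ for large ones, (3) follows.

For (4), Stage 2 ensures that $\sigma\ell_k\le K$. That stage and the at most two conversions change the mass by $O(K\eta/\ell_k)$, and $\lambda=\mu/\sigma$.

For (5), each step increases $S$ by $O(K\eta)$. Indeed, a conversion adds weight at most $3\eta$ to at most $6K+1$ vectors, a joining vector has weight at most $K^{-50}w_k$, and dying large families are covered by (2). In a step that is not clean, $q\ge2$, so the nondecreasing quantity $\sigma\ell_k$ at least doubles and ends up in $(K^{-20},K]$. There are therefore $O(\log K)$ such steps in all. Let $i\le k$ be the last clean step that passed Stage 3 with no held vector, or $i=k_0$ if there is none. At that moment, $S<4K^{-8}w_i$. No step strictly between $i+1$ and $k$ is clean, so $S=O(K\log K)\eta\le K^{-6}w_k$.
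\end{proof}

By (1), demands never decrease, so no living family has more members than its demand. A vector $b$ that joins a family at step $i$ satisfies
\begin{equation}\label{eq:join}
0\le b\le\theta a+e_{i-1}+e_i\quad\text{with}\quad0\le\theta\ell_{i-1}\le K^{-20},
\end{equation}
and in particular $|b|\le\beta_i$. Together with (3), these facts show that the lowest lifts of the members always satisfy \eqref{eq:rule}.

\begin{lemma}\label{lem:family}
Let $F=(H,t,j,\kappa)$ be alive at step $k$, and let $\pi\in\Lambda_k$ be the sum of its members.
\begin{enumerate}
\item We have $\pi\le ta$. If $F$ rests at step $i\le k$, then $\pi_i\le(1-9/K)\,ta_i$.
\item The family $F$ waits at $O(K^{53})$ of the steps up to $k$.
\item If $j+1\ge(1-13/K)\,t\ell_k$, then $|ta-\pi|\le(1+18/K)\,k+O(K^{62})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a family that waits at step $i-1$ has $t\ell_{i-1}\ge1$, so $\theta\le K^{-20}t$ in \eqref{eq:join}. Summed over all members, the terms $\theta a$ contribute at most $HK^{-20}ta_i\le\gamma ta_i$ to $\pi_i$. In particular, $\pi_i=0$ for $i<k_0$. If $F$ does not rest at step $i\ge k_0$, then nothing joins it at step $i$ or $i+1$, and
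$$\pi_i\le(1-2\gamma)\,t\alpha_i+\gamma ta_i\le ta_i.$$
If $F$ rests at step $i$, then the members present get lowest lifts. At most one vector joins at step $i$ or $i+1$, and only if fewer than $s_i$ members were present. Thus $\pi_i\le s_i+\gamma ta_i\le(1-9/K)\,ta_i$.

For (2), the family waits only during the interval $J$ of steps $i\le k$ with $t\ell_i\ge1$. By Lemma \ref{lem:est}(1), $w_i$ varies by a factor of at most $K^9$ on $J$. Call $i\in J$ \emph{special} if it is an endpoint of $J$, if $w_{i+1}>2w_i$, if step $i$ is not quiet, or if a vector joins some family at step $i$.

The first two conditions and the steps that are not clean account for $O(\log K)$ special steps. Each completed step that is clean but not quiet adds more than $K^{-50}w_i$ to $S$. Since $S$ never decreases, Lemma \ref{lem:est}(5) allows at most $K^{50-6+9}=K^{53}$ of these in $J$. A family that gains a member during $J$ has its parameter $t'$ in $[K^{-9}t,K^9t]$. There are $O(K^{29}\log K)$ such families, and each gains at most $K^9$ members. So there are $O(K^{53})$ special steps.

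Suppose $F$ waits at step $i$ and none of $i,i+1,i+2$ is special. Then $F$ waits at all three steps. A vector becomes held at step $i$ or $i+1$, and at the following step a vector joins a family. This contradiction proves (2).

For (3), call a step $i$ \emph{full} if $F$ does not rest and, after lifting, each of its $s_i$ members has height greater than $\beta_i-1$. The hypothesis gives $s_i+1\ge(1-13/K)\,t\ell_i$, and so
$$t(a_1+\dots+a_i)\le(1+4K^{-4})\,t\ell_i\,i\le(s_i+1)(\beta_i-1).$$
Hence, if step $i$ is full, the first $i$ coordinates of $ta-\pi$ sum to at most $\beta_i-1=(1+14/K)\,i$. If $F$ does not rest at step $i$ and the step is not full, then the first constraint in \eqref{eq:rule} stopped the raising, and
$$ta_i-\pi_i\le1+3\gamma ta_i\le1+4/K.$$
Finally, $F$ rests at no more than $2k/(KH)+O(K^{53})$ steps by (2), and each of them contributes at most $ta_i\le2H$. Apply the first bound to the last full step, if there is one, and the other two bounds to the later steps.
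\end{proof}

\begin{lemma}\label{lem:reduce}
If $v\in\Lambda_k$ is near $\theta a$ and $\theta\ell_k\le H$, then reducing $v$ uses at most $(1-10/K)\,\theta\ell_k$ members and produces a nonnegative vector of height at most
$$A_k:=(1+20/K)\,k+K^{63}/2.$$
\end{lemma}

\begin{proof}
The count follows from $t\le\theta$. If $v_i=\theta a_i$, then $v_i\ge ta_i\ge\pi_i$. Otherwise $v_i\ge\theta a_i-2\ge(1-7/K)\,\theta a_i$ and the family rests at step $i$, so again $v_i\ge\pi_i$ by Lemma \ref{lem:family}(1). Lemma \ref{lem:family}(3) applies because $j=H$. It remains to note that $|v-\pi|\le|ta-\pi|+\gamma t|a|+4$ and $\gamma t|a|\le2k/K$.
\end{proof}

This completes the induction. It also shows that all loose vectors, members, and held vectors have height at most $A_k$.

\subsection{The four exits}

We are now in a position to finish the construction.

\begin{proof}[Proof of Proposition \ref{prop:light}]
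\emph{Exit I.} We have completed step $k-1$, and $w_{k-1}/(2K)\le\lambda<K^{-8}w_k$. So $w_k>2w_{k-1}$ and no vector is held. Reducing the needle by a small family gives a frame at level $k-1\ge k_0$. Its total weight is at most $(K+1)\lambda+O(K^{-4})w_{k-1}=O(K^{-7})w_k$, so it is light.

\smallskip
\emph{Exits II and III.} We first arrange that all weights are nonnegative and that the basis contains at most three \emph{terminal} vectors $v$, each near a multiple $\theta_va$ with $\theta_v\ell_k\le K^9$, whose weights satisfy
\begin{equation}\label{eq:terminal}
\sum\nu_v\theta_v\le\mu,\qquad\eta/2\le\sum\nu_v\le2w_k/K.
\end{equation}
Here $\mu$ is the mass at the moment of exit. The large families will be untouched. The nonterminal vectors will have total weight $O(K^{-4})w_k$, and those that are not old will have height at most $A_k+k/K+1$.

At Exit II, we complete the basis with $v_1,v_2$ from Lemma \ref{lem:farey} and make them terminal. With $\theta_i=q_i\sigma$, we have $v_i-\theta_ia=(p_i-q_i\xi)f$ and $K/\ell_k<\theta_i\le2\mu/\eta$. Thus $v_i$ is near $\theta_ia$ and $\theta_i\ell_k\le3K^8$. Since $\nu_1\theta_1+\nu_2\theta_2=\mu$, we get \eqref{eq:terminal}. If there is a held vector $x$ of negative weight, replace it by $v_i-x$, where $\nu_i\ge\eta/4$, and make this a third terminal vector. It is near a slightly smaller multiple of $a$ than $v_i$ is, and it takes over weight at most $K^{-50}w_k$ from $v_i$. So \eqref{eq:terminal} persists.

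At Exit III, replace each vector $b$ counted by $S$ with $b+\varphi$. As the step is clean, this increases heights by at most $k/K+1$. The weight of $\varphi$ becomes $-\nu$, where $\nu=S-\tau\in[\eta,2K^{-6}w_k]$. Let $N=\lfloor\lambda/\nu\rfloor$ and replace $\varphi$ by $v=Nu-\varphi$. Then $v$ has weight $\nu$ and $u$ has weight in $[0,\nu)$. Since $\lambda/2\le N\nu\le\lambda$, we have $K^5\le N\sigma\ell_k\le2K^8$, so $v$ is near $(N\sigma-\theta_\varphi)a$. The terminal vectors $u$ and $v$ satisfy \eqref{eq:terminal}.

In both cases, reduce every terminal vector by a large family. By Lemma \ref{lem:reduce}, the result is a frame with
$$T\le\sum\nu_v\bigl(1+(1-10/K)\,\theta_v\ell_k\bigr)+O(K^{-4})w_k\le w_k.$$
Let $r$ be a reduced terminal vector of largest weight. Then $\eta/6\le\lambda_r\le2w_k/K$, which gives (i). All vectors that are not old have height at most $B_k-K^{14}$, and the old ones are short and have total weight at most $K^{-4}w_k$. This gives (ii) and (iii), so the frame is balanced.

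\smallskip
\emph{Exit IV.} No vector is held, and the vectors $b\ne u$ are short and have total weight $T_0=O(K^{-4})$. Call $(q,j)\in\Z^2$, with $q\ge0$ and $j\ge1$, \emph{good} if $qu$ becomes short after subtracting some $j-1$ of the vectors $b\ne u$. It suffices to find a basis $(q_1,j_1),(q_2,j_2)$ of $\Z^2$ consisting of good vectors whose cone contains $(\lambda,1-T_0)$. Indeed, the vectors $(q_iu,j_i)$ and $(b,1)$ then form a basis of $\Lambda\times\Z$ whose cone contains $(w,1)$. The subtractions preserve this and make every last coordinate equal to $1$, so they yield the required simplex.

Let $k_1=n-K^{54}$. If $k_1<k_0$ or $\sigma\ell_{k_1}\le1/K$, then $|u|\le2n/K+2K^{55}$. Take $(q,1)$ and $(q+1,1)$ with $q=\lfloor\lambda/(1-T_0)\rfloor$. These are good, because $\lambda u\le w$ implies $(q+1)|u|\le n/(1-T_0)+|u|\le B_n$.

Otherwise $1/K<\sigma\ell_{k_1}\le K$, and we can choose $\omega\in K^{-2}\Z$ with
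$$(1-13/K)\,\sigma\ell_{k_1}\le\omega\le(1-12/K)\,\sigma\ell_{k_1}.$$
Since $\omega\lambda\le(1-12/K)\,\mu\ell_n\le1-T_0$, the cone spanned by $(0,1)$ and $(K^2,K^2\omega)$ contains $(\lambda,1-T_0)$. A two-dimensional rational cone is subdivided into unimodular cones by its irreducible lattice vectors \cite[Section 2.6]{Fu}, so it is enough to show that these are good. This is clear for $(0,1)$. Any other irreducible vector $(q,j)$ has $1\le q\le K^2$ and $j=\lceil q\omega\rceil$.

Consider the large family $(K^9,t,j-1,0)$ with $t\le q\sigma<(1+\gamma)t$. It is alive at step $n$ because $t\ell_n\le K^3$. Since $(1-10/K)\,t\ell_{k_1}\ge q\omega>j-1$, its demand is $j-1$ from step $k_1$ on. By Lemma \ref{lem:family}(2), it cannot wait at all of the last $K^{54}$ steps, so it ends with exactly $j-1$ members. Their sum satisfies $\pi\le ta\le qu$. As $j\ge q\omega\ge(1-13/K)\,t\ell_{k_1}$, Lemma \ref{lem:family}(3) at step $k_1$ bounds the sum of the first $k_1$ coordinates of $ta-\pi$; members that join later only decrease it. Each remaining coordinate is at most $2K^3$. Therefore
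$$|qu-\pi|\le(1+18/K)\,n+O(K^{62})+2K^{57}+\gamma t|a|\le B_n,$$
and $(q,j)$ is good.
\end{proof}

\section{Covers from frames}

We first combine the two procedures to cover the unit cube.

\begin{theorem}\label{thm:cube}
There is an absolute constant $C_0$ such that, for every lattice $\Lambda\supseteq\Z^n$, every $w\in(0,1]^n$ lies in a unimodular simplex contained in $(n+C_0n^{63/64})\Delta_n$.
\end{theorem}

\begin{proof}
Permute the coordinates so that $w_1\le\dots\le w_n$. The empty frame at level $0$ is light. Applying Propositions \ref{prop:balanced} and \ref{prop:light} repeatedly, we obtain either a unimodular simplex with short vertices that contains $w$ or a balanced frame at level $n$. In the second case $T\le w_n\le1$, so the frame and the origin span such a simplex. Now take $K$ to be the larger of $\lceil n^{1/64}\rceil$ and a sufficiently large absolute constant. Then $B_n=n+O(n^{63/64})$.
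\end{proof}

Coordinates that are at least $1$ are handled by Lemma \ref{lem:slide}, as in \cite[Lemma 4.1]{OW}, and each of them costs only one unit of height.

\begin{theorem}[Main Theorem, Part 1]\label{thm:main}
There is an absolute constant $C_0$ such that $cP$ has a unimodular cover for every lattice $d$-polytope $P$ and every integer $c\ge d+C_0d^{63/64}$.
\end{theorem}

\begin{proof}
After triangulating $P$ into lattice simplices and changing coordinates, we may assume that $P=\Delta_d$ and that the ambient lattice is some $\Lambda\supseteq\Z^d$. There are finitely many unimodular simplices in $c\Delta_d$, so it suffices to cover each interior point $x$. Put $x_0=c-|x|$. Renumbering the vertices of $P$ if necessary, we may assume that $0<x_1\le\dots\le x_d\le x_0$. Let $n$ be the number of indices $1\le i\le d$ with $x_i<1$.

We claim that, for $n\le k\le d$, the point $(x_1,\dots,x_k)$ lies in a unimodular simplex of $\Lambda_k$ contained in $(c-d+k)\Delta_k$. For $k=n$, this is Theorem \ref{thm:cube}, or is trivial if $n=0$. Let $k>n$, and write $(x_1,\dots,x_{k-1})=\sum\lambda_bb$ as a convex combination of the vertices of the previous simplex. Let $b^-$ be the lowest lift of $b$, and let $b^+\ge b^-$ be the highest lift of height at most $c-d+k$. Then $\sum\lambda_bb^-_k<1\le x_k$, and
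\begin{align*}
\sum\lambda_bb^+_k&>c-d+k-1-(x_1+\dots+x_{k-1})\\
&=x_k+(x_{k+1}+\dots+x_d+x_0)-(d-k+1)\ \ge\ x_k.
\end{align*}
Lemma \ref{lem:slide} proves the claim, and the case $k=d$ is the theorem.
\end{proof}

\begin{theorem}[Main Theorem, Part 2]
For every $d$, we have $d-1\le\ccone_d\le\cpol_d\le d+O(d^{63/64})$. In particular, $\ccone_d/d$ and $\cpol_d/d$ tend to $1$.
\end{theorem}

\begin{proof}
Combine Theorems \ref{thm:lower} and \ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BG1}
Winfried Bruns and Joseph Gubeladze.
Normality and covering properties of affine semigroups.
\emph{J. Reine Angew. Math.} {\bf 510} (1999), 161--178.

\bibitem{BG2}
Winfried Bruns and Joseph Gubeladze.
Unimodular covers of multiples of polytopes.
\emph{Doc. Math.} {\bf 7} (2002), 463--480.

\bibitem{BGT}
Winfried Bruns, Joseph Gubeladze, and Ng\^{o} Vi\^{e}t Trung.
Normal polytopes, triangulations, and Koszul algebras.
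\emph{J. Reine Angew. Math.} {\bf 485} (1997), 123--160.

\bibitem{EW}
G\"unter Ewald and Uwe Wessels.
On the ampleness of invertible sheaves in complete projective toric varieties.
\emph{Results Math.} {\bf 19} (1991), no. 3--4, 275--278.

\bibitem{Fu}
William Fulton.
\emph{Introduction to toric varieties.}
Annals of Mathematics Studies, 131. Princeton University Press, Princeton, NJ, 1993.

\bibitem{HPPS}
Christian Haase, Andreas Paffenholz, Lindsay C. Piechnik, and Francisco Santos.
Existence of unimodular triangulations---positive results.
\emph{Mem. Amer. Math. Soc.} {\bf 270} (2021), no. 1321.

\bibitem{HW}
Godfrey H. Hardy and Edward M. Wright.
\emph{An introduction to the theory of numbers.}
6th edition. Oxford University Press, Oxford, 2008.

\bibitem{KS}
Jean-Michel Kantor and Karanbir S. Sarkaria.
On primitive subdivisions of an elementary tetrahedron.
\emph{Pacific J. Math.} {\bf 211} (2003), no. 1, 123--155.

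\bibitem{OW}
Timm Oertel and Nicola Wengiel.
Linear bounds for unimodular covers.
Preprint, 2026, {\tt arXiv:2612.29222}.

\bibitem{vT}
Michael von Thaden.
\emph{Unimodular covers and triangulations of lattice polytopes.}
PhD thesis, Universit\"at Osnabr\"uck, 2007.

\end{thebibliography}
\end{document}
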